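\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\mem}{mem}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\err}{err}
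\DeclareMathOperator{\df}{def}

\title{When are \cstar-tensor norms definable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring and Sinclair proved that the minimal and maximal \cstar-tensor norms are not definable uniformly over all \cstar-algebras. We prove the sharp form of their theorem: either norm is definable relative to a theory exactly when the theory is subhomogeneous, and either norm commutes with a countably incomplete ultrapower of $A$ exactly when $A$ is subhomogeneous. We also exhibit nuclear \cstar-algebras in which no \cstar-tensor norm at all is definable. For a single algebra, however, the expected analogue of these results is false. The minimal tensor norm is definable, by effectively given formulae, in every infinite-dimensional prime \cstar-algebra that is exact or has the weak expectation property. This includes $\mathcal O_2$, $C^*_r(\mathbb F_2)$ and $B(H)$.
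\end{abstract}

\maketitle

\section{Introduction}

The algebraic tensor square $A\odot A$ of a \cstar-algebra has a least \cstar-norm $\|\cdot\|_{\min}$ and a greatest one $\|\cdot\|_{\max}$. Both are computed from representations of $A$. Goldbring and Sinclair \cite{GS} asked whether they can be computed inside $A$, by formulae of continuous first-order logic. The question has a ``global'' form, in which the same formulae must work in all models of a theory, and a ``local'' form, in which they need only work in one algebra.

We start with the global form. The main theorem of \cite{GS} says that neither norm is definable uniformly over all \cstar-algebras. The obstruction used there is the failure of \emph{property $\alpha$-$\U$}, which asks that $A^\U\otimes_\alpha A^\U$ embed canonically and isometrically in $(A\otimes_\alpha A)^\U$. For $\alpha=\min$, they show that this property forces exactness, and that the norm is definable relative to a theory exactly when the theory is subhomogeneous. For $\alpha=\max$, they show that it fails for certain surjectively universal algebras without the lifting property. We determine when it holds, for both norms.

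\begin{thmA}
Let $A$ be a \cstar-algebra, $\alpha\in\{\min,\max\}$, and $\U$ a countably incomplete ultrafilter. The following are equivalent:
\begin{enumerate}
\item $A$ is subhomogeneous;
\item $\|\cdot\|_\alpha$ is definable uniformly over the models of $\Th(A)$;
\item $A$ has property $\alpha$-$\U$;
\item the predicate $\|a_1\otimes b_1+a_2\otimes b_2\|_\alpha$ is definable in $A^\U$.
\end{enumerate}
Moreover, $\|\cdot\|_\alpha$ is definable uniformly over the models of a theory if and only if all of these models are subhomogeneous.
\end{thmA}

In particular, property $\alpha$-$\U$ does not depend on $\U$. This answers two questions from \cite[Section 3]{GS} for countably incomplete ultrafilters. The proof observes that either norm depends only on the separate types of its two arguments, and then uses a separated sequence of matrices in the manner of Junge and Pisier \cite{JP}. The same idea shows that choosing a different \cstar-norm cannot restore uniform definability.

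\begin{thmB}
If $A=B\oplus C$, where neither $B$ nor $C$ is subhomogeneous, then no \cstar-norm on $A\odot A$ is definable in $A$.
\end{thmB}

We next consider the local form. The results of \cite{GS} here rule out effectively given \emph{universal} formulae in certain algebras, such as the locally universal ones. In view of Theorems A and B, one would expect the minimal norm to be definable in $A$ only if $A$ is subhomogeneous. Our last result disproves this.

\begin{thmC}
Let $\mathcal K$ be either the class of infinite-dimensional prime exact \cstar-algebras or the class of infinite-dimensional prime \cstar-algebras with the weak expectation property. There is an algorithm which, given $n$ and a rational $\epsilon>0$, returns a formula $\varphi_{n,\epsilon}$ such that
\[
\Big|\,\Big\|\sum_{j=1}^n a_j\otimes b_j\Big\|_{\min}-\varphi_{n,\epsilon}(a,b)^A\Big|<\epsilon
\]
for all $A\in\mathcal K$ and all $n$-tuples $a,b$ of contractions in $A$.
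\end{thmC}

Thus a single family of formulae defines the tensor norm in all infinite-dimensional simple nuclear \cstar-algebras. Primeness cannot be dropped, by Theorem B for $\mathcal O_2\oplus\mathcal O_2$. Nor can the assumption of exactness or the weak expectation property, by Theorem A for the simple algebra $\mathcal O_2^\U$. Since $B(\ell^2)$ is locally universal, Theorem C also shows that the restriction to universal formulae in \cite[Theorem 4.18]{GS} is essential. Our formulae have several alternations of quantifiers, so we do not settle whether universal ones suffice for $\mathcal O_2$ \cite[Question 4.20]{GS}.

To prove Theorem C, we first define the norm of $A\otimes_{\min}A^{\op}$. With the weak expectation property, this is done using almost central states. For exact algebras we adapt the induction along the doubling map of $\Z^3\rtimes\mathrm{SL}_3(\Z)$ from the recent negative solution of Kirchberg's embedding problem \cite{OAI}, which builds on a method of Wassermann \cite{Wa}. We then pass from $A^{\op}$ to $A$ by coding the graph of complex conjugation on $M_N$ with a number of elements of $A$ that does not depend on $N$. The code is checked by a Gaussian linearity test in the style of Khot and Moshkovitz \cite{KM}. Matrix algebras are located using quantum expanders; Alekseev and Thom \cite{AT} use expanders for a related purpose in tracial matrix ultraproducts.

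Our general references are \cite{BO} for \cstar-algebras and \cite{FHL} for their model theory. The algebras in the theorems above are assumed to be unital.

\section{Preliminaries}

\subsection{Tensor products}

For a \cstar-norm $\alpha$ and tuples $a,b$ of contractions, put $P^\alpha(a,b):=\|\sum_j a_j\otimes b_j\|_\alpha$. An inclusion $A\subseteq B$ is \textbf{relatively weakly injective (r.w.i.)} if some ucp map $B\to A^{**}$ is the identity on $A$. In that case $P^{\max}$, like $P^{\min}$, takes the same values on tuples from $A$ whether it is computed in $A$ or in $B$. Elementary inclusions, such as $A\subseteq A^\U$, are r.w.i. The algebra $A$ has the \textbf{weak expectation property (WEP)} if every inclusion $A\subseteq B(H)$ is r.w.i. This property passes to r.w.i. subalgebras.

By a \textbf{self-adjoint tuple} we mean a tuple of self-adjoint contractions. For self-adjoint $n$-tuples $a$ on $H_1$ and $b$ on $H_2$, set
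\[
\Lambda(a,b):=\Big\|\Big(\sum_j a_j\otimes b_j\Big)_+\Big\|_{\min},\qquad
\Lambda^{\op}(a,b):=\Lambda(a,\bar b)=\sup_{\|T\|_2\le1}\sum_j\Tr(T^*a_jTb_j).
\]
Here the bar is complex conjugation, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $T:H_2\to H_1$. Both quantities are $1$-Lipschitz in each entry, and neither increases when a ccp map is applied to $a$ or to $b$. Also $\Lambda(\bar a,\bar b)=\Lambda(a,b)$. For an arbitrary $t=\sum_j a_j\otimes b_j$ we have
\begin{equation}\label{eq:square}
t^*t=\sum_{j,l}\re(a_j^*a_l)\otimes\re(b_j^*b_l)-\im(a_j^*a_l)\otimes\im(b_j^*b_l),
\end{equation}
so $(P^{\min})^2$ is obtained from $\Lambda$ by substituting $*$-polynomials. In the same way, after rescaling, any expression
\begin{equation}\label{eq:form}
\sup_{\|T\|_2\le1}\re\sum_j\Tr(T^*x_jTy_j)
\end{equation}
is obtained from $\Lambda^{\op}$ by substitution.

We write $\omega_l$ for the standard basis of $\C^N$, $E_{lm}$ for the matrix units, and $\tau$ for the normalized trace on $M_N$, with $\|x\|_\tau:=\tau(x^*x)^{1/2}$. The next lemma bounds the ``spread'' of a nearly optimal vector; compare Coudron and Harrow \cite{CH}.

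\begin{lemma}\label{spread}
Let $a,b$ be self-adjoint $n$-tuples with $\Lambda(a,b)>\epsilon>0$, and let $R:=3^{\lceil 2n/\epsilon\rceil}$. There are $N$, isometries $U_i:\C^N\to H_i$, and a positive diagonal $\xi\in M_N$ with $\tau(\xi^2)=1$ and $\|\xi\|\le R$, such that
\[
\sum_j\tau\big(\xi\,\overline{U_1^*a_jU_1}\,\xi\,U_2^*b_jU_2\big)\ge\Lambda(a,b)-\epsilon.
\]
Likewise, if $\Lambda^{\op}(a,b)>\epsilon$, there is an operator $X$ of some finite rank $N\geq 1$ with $\|X\|\le R$, $\|X\|_2^2=N$ and $\sum_j\Tr(X^*a_jXb_j)\ge(\Lambda^{\op}(a,b)-\epsilon)N$.
\end{lemma}

\begin{proof}
Let $t=\sum_j a_j\otimes b_j$. Choose a unit vector with finite Schmidt decomposition $\zeta=\sum_l\lambda_lu_l\otimes u_l'$ and $\langle t\zeta,\zeta\rangle\ge\Lambda(a,b)-\epsilon/2$. Put $q_{lm}=\sum_j\langle a_ju_m,u_l\rangle\langle b_ju'_m,u'_l\rangle$. By Cauchy--Schwarz, each row and column of $(|q_{lm}|)$ has sum at most $n$.

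Let $L=2n/\epsilon$, and let $\zeta_s$ be the part of $\zeta$ with $s\le\log\lambda_l<s+L$. Then $L^{-1}\int\|\zeta_s\|^2ds=1$ and
\[
L^{-1}\int\langle t\zeta_s,\zeta_s\rangle\,ds=\sum_{l,m}\lambda_l\lambda_mq_{lm}\big(1-L^{-1}|\log(\lambda_l/\lambda_m)|\big)_+.
\]
As $\lambda_l\lambda_m|\log(\lambda_l/\lambda_m)|\le(\lambda_l^2+\lambda_m^2)/2$, the right side is at least $\langle t\zeta,\zeta\rangle-n/L$. So some $\zeta_s\ne0$ has Rayleigh quotient at least $\Lambda(a,b)-\epsilon$. Write $\zeta_s/\|\zeta_s\|=N^{-1/2}\sum_l\xi_lU_1\omega_l\otimes U_2\omega_l$. Then $\max\xi_l\le e^L\min\xi_l\le R$, and the Rayleigh quotient is the sum in the statement. For the last assertion, apply this to $(a,\bar b)$ and regard $\sqrt N\zeta_s/\|\zeta_s\|$ as an operator.
\end{proof}

\begin{fact}\label{lift}
If $\sigma:A\to B(H)$ is irreducible and $U:\C^N\to H$ is an isometry, there is a ccp order zero map $\psi:M_N\to A$ with $\sigma(\psi(x))U=Ux$ for all $x\in M_N$.
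\end{fact}

Indeed, by Kadison transitivity, $M_N$ is a quotient of the subalgebra of those $a\in A$ for which $\sigma(a)$ commutes with $UU^*$, and the cone over $M_N$ is projective \cite{Lo}.

\subsection{Model-theoretic definability}

A predicate on tuples of contractions is \textbf{definable} over a class of \cstar-algebras if it can be approximated by formulae, uniformly over the class. For the models of a theory $T$, this is the $T$-definability of \cite{GS}. For the class $\{A\}$, we say that the predicate is \textbf{definable in $A$}. A norm $\alpha$ is definable if $P^\alpha$ is definable for tuples of every length.

A family of predicates is \textbf{effectively definable} if approximating formulae, with computable connectives, can be computed from the length of the tuples and the tolerance. This notion is preserved by substitution of $*$-polynomials, by computable connectives, and by quantifiers. We may quantify over balls of any given radius, over self-adjoint or positive contractions (substitute $\re x$ or $x^*x$), and over compact intervals of scalars (use a finite grid).

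\subsection{Expanders}

Let $\Gamma:=\Z^3\rtimes\mathrm{SL}_3(\Z)$. This is a finitely presented group with property (T) \cite{BHV}. Fix a finite symmetric generating set $S$, and put $\Delta:=1-|S|^{-1}\sum_{s\in S}s$.

\begin{fact}\label{gap}
There are an integer $r$ and a rational $\kappa\in(0,1)$ with the following properties.
\begin{enumerate}
\item \textup{(\cite{Ha,Pi})} Every $M_N$ contains a self-adjoint $r$-tuple $c$ such that
\begin{equation}\label{eq:exp}
\sum_i\|[c_i,x]\|_2^2\ge\kappa\|x-\tau(x)1\|_2^2\qquad(x\in M_N).
\end{equation}
\item \textup{(\cite{Oz})} $\Delta^2-\kappa\Delta$ is a finite sum of elements $x^*x$ with $x\in\mathbb R[\Gamma]$.
\end{enumerate}
\end{fact}

In (1), take the real and imaginary parts of a unitary quantum expander. We call a self-adjoint tuple in $M_N$, of any length, an \textbf{expander} if it satisfies \eqref{eq:exp}. Complex conjugates and extensions of expanders are expanders.

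Below, the constant in $O(\cdot)$ is always bounded by a computable function of the length $d$ of the tuples involved. It never depends on $N$ or on the algebra. The first assertion of the next lemma is a form of the Araki--Yamagami inequality \cite{AY}.

\begin{lemma}\label{modulus}
If $W$ is Hilbert--Schmidt and $x,y$ are self-adjoint, then
\[
\|[x,|W|]\|_2^2+\|[y,|W^*|]\|_2^2\le2\|yW-Wx\|_2^2.
\]
Consequently, if $c\in M_N^d$ is an expander, $y$ is a self-adjoint $d$-tuple, $\|W\|_2=1$, and $\|y_iW-Wc_i\|_2\le\gamma$ for all $i$, then $\|\,|W|-N^{-1/2}1\|_2=O(\gamma)$.
\end{lemma}

\begin{proof}
Let $Y=\left(\begin{smallmatrix}0&W^*\\W&0\end{smallmatrix}\right)$, so $|Y|=|W|\oplus|W^*|$. Comparing matrix entries in an eigenbasis of $Y$ gives $\|[x\oplus y,|Y|]\|_2\le\|[x\oplus y,Y]\|_2$, which is the first assertion. For the second, \eqref{eq:exp} puts $|W|$ within $O(\gamma)$ of a nonnegative scalar, and $\|\,|W|\,\|_2=1$.
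\end{proof}

\section{The global case}

\subsection{The minimal and maximal tensor norms}

\begin{lemma}\label{types}
If $a$ and $a'$ have the same type in a \cstar-algebra $B$, then $P^\alpha(a,b)=P^\alpha(a',b)$ for every tuple $b$ from $B$ and $\alpha\in\{\min,\max\}$.
\end{lemma}

\begin{proof}
By the Keisler--Shelah theorem, some ultrapower $B^\V$ has an automorphism $\sigma$ with $\sigma(a)=a'$. The map $\sigma\otimes\mathrm{id}$ is isometric for both norms, and $B\subseteq B^\V$ is r.w.i.
\end{proof}

We use the following consequence of the strong asymptotic freeness of independent Haar conjugates of a trace-zero self-adjoint unitary.

\begin{fact}[\cite{CM}]\label{strong}
There are triples $h^m$ of self-adjoint unitary matrices such that $\|p(h^m)\|\to\|p(\lambda_1,\lambda_2,\lambda_3)\|$ for every noncommutative polynomial $p$ with matrix coefficients. Here the $\lambda_j$ are the canonical generators of $C_r^*(\Z_2*\Z_2*\Z_2)$.
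\end{fact}

\begin{lemma}\label{separated}
There is $\delta>0$ with the following property. If $B,C$ are non-subhomogeneous direct summands of $A$ (possibly $B=C=A$), then there are pairs of contractions $a^m\in B^2$ and $b^m\in C^2$ such that, for every \cstar-norm $\alpha$ on $A\odot A$,
\[
P^\alpha(a^m,b^m)\ge P^\alpha(a^l,b^m)+\delta\qquad(l\ne m).
\]
Moreover, the types of the $a^m$ in $B$ converge.
\end{lemma}

\begin{proof}
For any triple $y$ of self-adjoint unitary matrices, Fell absorption and Kesten's formula give $\|\sum_j y_j\otimes\lambda_j\|=2\sqrt2$. Passing inductively to a subsequence in Fact \ref{strong}, we may therefore assume that $\|\sum_jh_j^l\otimes\bar h_j^m\|\le2.9$ for $l\ne m$. On the other hand, $\sum_jh_j^m\otimes\bar h_j^m$ has the eigenvalue $3$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
\[
X^m:=\tfrac16\Big(3+\sum_j\sigma_j\otimes h^m_j\Big),\qquad x_i^m:=(X^m)^{1/2}(E_{i1}\otimes1)\quad(i=1,2).
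\]
Since $0\le X^m\le1$, the $x_i^m$ are contractions. We have $(x_i^m)^*x^m_j=E_{11}\otimes X^m_{ij}$. Hence
\[
\Big\|\sum_{i}x_i^l\otimes\bar x_i^m\Big\|^2=\Big\|\sum_{i,j}X^l_{ij}\otimes\bar X^m_{ij}\Big\|=\frac1{18}\Big\|9+\sum_jh_j^l\otimes\bar h_j^m\Big\|.
\]
This equals $12/18$ if $l=m$, and is at most $11.9/18$ otherwise. Put $\delta=(\sqrt{12}-\sqrt{11.9})/\sqrt{18}$.

By Fact \ref{lift}, every matrix algebra has ccp maps into $B$ and into $C$ that admit ccp left inverses defined on $A$. Let $a^m$ and $b^m$ be the images of $x^m$ and $\bar x^m$ under such maps. Then
\[
\Big\|\sum_i x_i^l\otimes\bar x_i^m\Big\|\le P^{\min}(a^l,b^m)\le P^\alpha(a^l,b^m)\le P^{\max}(a^l,b^m)\le\Big\|\sum_i x_i^l\otimes\bar x_i^m\Big\|.
\]
The space of types is compact and metrizable, so a further subsequence has convergent types.
\end{proof}

\begin{proof}[Proof of Theorem A]
It is shown in \cite[Section 3.1]{GS} that $P^{\min}$ is definable relative to any theory all of whose models are subhomogeneous. These models are nuclear, so the same holds for $P^{\max}$. Since $n$-subhomogeneity is axiomatizable, (1) implies (2). Condition (2) implies (4) trivially, and implies (3) by \L o\'s's theorem.

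Suppose that $A$ is not subhomogeneous, and apply Lemma \ref{separated} with $B=C=A$. As $\U$ is countably incomplete, there are integers $m(i)$ tending to infinity along $\U$. In $A^\U$, put
\[
a=(a^{m(i)})_\U,\qquad a'=(a^{m(i)+1})_\U,\qquad b=(b^{m(i)})_\U.
\]
Then $a$ and $a'$ have the same type, so $P^\alpha(a,b)=P^\alpha(a',b)$ by Lemma \ref{types}. However,
\begin{equation}\label{eq:jump}
\lim_\U P^\alpha(a^{m(i)},b^{m(i)})\ge\lim_\U P^\alpha(a^{m(i)+1},b^{m(i)})+\delta.
\end{equation}
Thus (3) fails. Suppose a formula were within $\delta/5$ of $P^\alpha$ on pairs from $A^\U$. It would then be within $\delta/5$ on pairs from $A$. By \L o\'s's theorem, both limits in \eqref{eq:jump} would be within $2\delta/5$ of $P^\alpha(a,b)$, which is impossible. So (4) fails too.

The final assertion follows from the first paragraph and the implication from (2) to (1).
\end{proof}

\subsection{Arbitrary tensor norms}

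\begin{proof}[Proof of Theorem B]
Apply Lemma \ref{separated} to the two summands, and form $a,a'$ in $B^\U$ and $b$ in $C^\U$ as above. Some ultrapower $(B^\U)^\V$ has an automorphism $\sigma$ sending $a$ to $a'$. Then $\sigma\oplus\mathrm{id}$ is an automorphism of $(A^\U)^\V$ sending $(a,b)$ to $(a',b)$. So every formula takes the same value at these two tuples. By \eqref{eq:jump}, which holds for every \cstar-norm $\alpha$, no formula is within $\delta/3$ of $P^\alpha$ on $A$.
\end{proof}

\section{The local case}

Until the proof of Theorem C at the end of this section, $A\subseteq B(H)$ acts irreducibly on an infinite-dimensional Hilbert space. We write $S_2$ for the Hilbert--Schmidt operators on $H$. None of the formulae that we construct depends on $A$.

\subsection{Preliminaries on local copies of matrix algebras}

\begin{defn}
A \textbf{local copy} of $M_N$ is a map $\psi:M_N\to A$ of the form $\psi(x)=V(x\otimes k)V^*$, where $V:\C^N\otimes K\to H$ is an isometry and $k$ is a positive contraction on a Hilbert space $K$ that fixes a unit vector $\eta_0$.
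\end{defn}

Given a local copy, we write $\pi(x):=V(x\otimes1)V^*$, $V_\eta:=V(\,\cdot\otimes\eta)$ and $V_0:=V_{\eta_0}$. The data of a second local copy $\psi'$ are marked with primes. Since $V_0^*\psi(x)V_0=x$, replacing a matrix tuple $c$ by $\psi(c)$ changes neither $\Lambda$ nor $\Lambda^{\op}$. The range of $\psi$ generates the nuclear subalgebra $V(M_N\otimes C^*(k))V^*$ of $A$.

\begin{lemma}\label{copy}
Given an isometry $U:\C^N\to H$, a finite set $F\subseteq A$ and $\epsilon>0$, there is a local copy of $M_N$ with $\|V^*xV-U^*xU\otimes1\|<\epsilon$ for all $x\in F$.
\end{lemma}

\begin{proof}
Take $\psi_0$ from Fact \ref{lift}. Write $\psi_0=\psi_0(1)\pi_0$, where $\pi_0:M_N\to B(H)$ is a $*$-homomorphism commuting with $\psi_0(1)$. Let $A_0$ be the hereditary subalgebra generated by $y_0:=\psi_0(E_{11})$. The vector $\eta_0:=U\omega_1$ defines a pure state $\phi$ of $A_0$, with $\phi(y_0)=1$.

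Let $Y\subseteq A_0$ consist of $y_0$ and the elements $\psi_0(E_{1l})x\psi_0(E_{m1})$ for $x\in F$. On the latter, $\phi$ takes the values $(U^*xU)_{lm}$. By excision of pure states \cite[Proposition 2.2]{AAP}, for any $\delta>0$ there is a positive contraction $k_1\in A_0$ with $\phi(k_1)=1$ and $\|k_1(y-\phi(y))k_1\|\le\delta$ for $y\in Y$. Let $k=(2k_1-1)_+$, and let $Q$ be its support projection. Then $k\eta_0=\eta_0$ and $\|Q(y-\phi(y))Q\|\le4\delta$ for $y\in Y$. In particular, $\|(1-y_0)Q\|\le2\sqrt\delta$.

Put $K=QH$ and $V(\omega_l\otimes\eta)=\pi_0(E_{l1})\eta$. Then $V(E_{lm}\otimes k)V^*=\pi_0(E_{l1})k\pi_0(E_{1m})$ lies in $A$, because $k\in A_0$. Finally, $\pi_0(E_{l1})Q$ is within $2\sqrt\delta$ of $\psi_0(E_{l1})Q$. So for small $\delta$, the entries of $V^*xV$ are as close as we wish to $(U^*xU)_{lm}Q$.
\end{proof}

A \textbf{frame} of length $d$ is a self-adjoint tuple $e=(e_0,e_1,\dots,e_d)$ in $A$. For frames $e,f$ and $T\in S_2$, put
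\[
D_{e,f}T:=\big((1-e_0)T,\ T(1-f_0),\ e_1T-Tf_1,\ \dots,\ e_dT-Tf_d\big)\in S_2^{d+2},
\]
and $D_e:=D_{e,e}$. For a linear map $L:S_2\to S_2^m$, put $\mu(L):=\inf_{\|T\|_2=1}\|LT\|_2$. A \textbf{standard frame} is one of the form $\psi[c]:=(\psi(1),\psi(c_1),\dots,\psi(c_d))$, where $\psi$ is a local copy and $c$ is an expander. For such a frame, $D_{\psi[c]}(V_0V_0^*)=0$.

\begin{lemma}\label{rigid}
Let $\psi,\psi'$ be local copies of $M_N$, let $c\in M_N^d$ be an expander, and let $D=D_{\psi[c],\psi'[c]}$. For $T\in S_2$, let $T^\circ$ be its orthogonal projection onto the space of operators $V(1\otimes Y)V'^*$ with $Y:K'\to K$ Hilbert--Schmidt. Then for contractions $x,y\in M_N$:
\begin{enumerate}
\item $\pi(x)T^\circ=T^\circ\pi'(x)$ and $\langle\pi(x)T^\circ,\pi(y)T^\circ\rangle=\tau(y^*x)\|T^\circ\|_2^2$;
\item each of $T-T^\circ$, $\psi(x)T-\pi(x)T^\circ$ and $T\psi'(x)-\pi(x)T^\circ$ has Hilbert--Schmidt norm $O(\|DT\|_2)$.
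\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. Put $\delta=\|DT\|_2$. Since $\psi(x)=\pi(x)\psi(1)$, we have $\|(\psi(x)-\pi(x))T\|_2\le\delta$, and similarly on the right. Taking $x=1$ shows that $T$ is within $4\delta$ of $VT_1V'^*$, where $T_1=V^*TV'$. Taking $x=c_i$ shows that $\|(c_i\otimes1)T_1-T_1(c_i\otimes1)\|_2\le3\delta$. Expand $T_1$ in an orthonormal basis of the Hilbert--Schmidt operators $K'\to K$, and apply \eqref{eq:exp} to each matrix coefficient. This gives $\|T-T^\circ\|_2=O(\delta)$, and the other two estimates follow.
\end{proof}

For arbitrary frames we have the following version of Connes' trick \cite{Co}.

\begin{lemma}\label{projection}
For every frame $e$ and unit vector $T\in S_2$, there is a nonzero finite rank projection $p$ with $\|D_ep\|_2^2=O(\|D_eT\|_2)\|p\|_2^2$.
\end{lemma}

\begin{proof}
Since $\|D_eT\|_2^2=\|D_e\re T\|_2^2+\|D_e\im T\|_2^2$, we may assume that $T=T^*$. Choose an eigenbasis $(u_l)$ with eigenvalues $\lambda_l$. Put $w_{lm}=\sum_{i\ge1}|\langle e_iu_m,u_l\rangle|^2$ and $w_l=2\|(1-e_0)u_l\|^2$. Then $\sum_mw_{lm}\le d$ and
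\[
\|D_eT\|_2^2=\sum_{l,m}w_{lm}(\lambda_l-\lambda_m)^2+\sum_lw_l\lambda_l^2.
\]
The projections $p_t=1_{(t,\infty)}(T^2)$ satisfy $\int_0^\infty\|p_t\|_2^2dt=1$. By Cauchy--Schwarz,
\[
\int_0^\infty\|D_ep_t\|_2^2\,dt=\sum_{l,m}w_{lm}|\lambda_l^2-\lambda_m^2|+\sum_lw_l\lambda_l^2\le2\sqrt d\,\|D_eT\|_2+\|D_eT\|_2^2.
\]
As $\|D_e\|=O(1)$, some $p_t$ is as required.
\end{proof}

\subsection{The opposite algebra: the WEP case}

\begin{prop}\label{sandwich}
Given $n$ and $\epsilon$, one can compute a formula $\Psi_{n,\epsilon}$ such that, for all self-adjoint $n$-tuples $a,b$ in $A$:
\begin{enumerate}
\item $\Psi_{n,\epsilon}(a,b)\ge\Lambda^{\op}(a,b)-\epsilon$;
\item $\Psi_{n,\epsilon}(a,b)\le\Lambda^{\op}(a,b)+\epsilon$, provided that $A$ has the WEP or that one of $a,b$ lies in a nuclear subalgebra of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find an effectively definable predicate with these properties. Take $R$ from Lemma \ref{spread}. For $w\in A$, $\lambda\in[0,n]$ and a self-adjoint $n$-tuple $y$, put $c_j=w^*a_jw$ and
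\[
Z(w,\lambda,y):=\sum_j\re(c_jb_j)+\lambda(1-w^*w)+\frac n\epsilon\sum_j\ii[c_j,y_j].
\]
Let $\Psi(a,b):=\sup_{\|w\|\le R}\inf_{\lambda,y}\max\spec Z(w,\lambda,y)$. This is effectively definable, because $\max\spec Z=\|Z+C\|-C$ whenever $C\ge\|Z\|$.

(1) Taking $w=0$ shows that $\Psi\ge0$, so assume $\Lambda^{\op}(a,b)>\epsilon$. Take $X$ from Lemma \ref{spread}, let $p$ be the projection onto the range of $X^*$, and let $\phi=\Tr(p\,\cdot)/N$. By Kaplansky density, let $w\to X$ $*$-strongly, with $w\in A$ and $\|w\|\le R$. Since $X^*a_jX$ commutes with $p$, we have $\|[c_j,p]\|_1\to0$. Also $\phi(w^*w)\to1$. Thus $\phi(Z(w,\lambda,y))\to N^{-1}\sum_j\Tr(X^*a_jXb_j)$, uniformly in $\lambda$ and $y$.

(2) Let $M=B(H)$ if $A$ has the WEP, and $M=A^{**}$ otherwise. In both cases there is a ucp map $M\to A^{**}$ fixing $A$, and it is automatically $A$-bimodular. Put $\lambda=\Lambda^{\op}(a,b)$. In the standard form of $M$ we have
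\begin{equation}\label{eq:std}
\sum_j\langle a_j\xi b_j,\xi\rangle\le\lambda\|\xi\|^2\qquad(\xi\in L^2(M)).
\end{equation}
In the first case this holds because $L^2(M)=S_2$. In the second it holds because $B\otimes_{\max}A^{\op}=B\otimes_{\min}A^{\op}$ for nuclear $B$, and symmetrically.

Fix $w$. Let $\phi$ be a normal state of $M$, let $\xi$ be its vector in the positive cone, and put $\delta_j=\|c_j\xi-\xi c_j\|$. Let $u_j=e^{\ii c_j}$. We have $|s-t|^2\le2|e^{\ii s}-e^{\ii t}|^2$ on $[-1,1]$. Together with the Powers--St\o rmer inequality \cite[Lemma 2.10]{Haa}, this gives
\[
\delta_j^2\le2\|u_j\xi u_j^*-\xi\|^2\le2\|\phi(u_j^*\cdot u_j)-\phi\|\le2\|\phi(\ii[c_j,\cdot\,])\|.
\]
Also $\phi(c_jb_j)=\langle b_j\xi,c_j\xi\rangle$ is within $\delta_j$ of $\langle b_j\xi,\xi c_j\rangle=\langle a_jw\xi b_j,w\xi\rangle$. Applying \eqref{eq:std} to $w\xi$, and letting $y$ range over self-adjoint tuples in $M$, we get
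\[
\inf_y\phi(Z(w,\lambda,y))\le\lambda+\sum_j\Big(\delta_j-\frac n{2\epsilon}\delta_j^2\Big)\le\lambda+\epsilon/2.
\]
These tuples form a weak$^*$ compact convex set. By the minimax theorem, one of them satisfies $Z(w,\lambda,y)\le\lambda+\epsilon/2$. The bimodule map produces such a tuple in $A^{**}$. By Kaplansky density, $\inf_y\phi(Z(w,\lambda,y))\le\lambda+\epsilon/2$ for every state $\phi$ of $A$, where $y$ now ranges over $A$. The minimax theorem on the compact state space of $A$ finishes the proof.
\end{proof}

\subsection{The opposite algebra: the exact case}

Without the WEP, an almost central state need not come from a Hilbert--Schmidt operator. We therefore need another way to certify that $\mu(D_e)$ is small. The induction that we use comes from \cite{OAI}. We add a cutoff $h$, because $A$ may have no nontrivial projections, and we make the argument quantitative.

Let $\iota(v,g)=(2v,g)$. This is an injective endomorphism of $\Gamma$ whose range has index $8$. For $m\ge1$, let $O_m$ be the set of characters of $\Z^3$ of order exactly $2^m$. It is a single $\mathrm{SL}_3(\Z)$-orbit, of size $N_m=7\cdot8^{m-1}$. Hence the representation
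\[
\rho_m(v,g)F(\chi):=\chi(v)F(\chi\circ g)
\]
on $\ell^2(O_m)$ is irreducible. The isometry $t_m:\ell^2(O_m)\to\ell^2(O_{m+1})$ given by $t_mF(\chi)=8^{-1/2}F(\chi^2)$ intertwines $\rho_m$ with $\rho_{m+1}\circ\iota$. Frobenius reciprocity and a count of dimensions give
\begin{equation}\label{eq:ind}
\rho_{m+1}\cong\operatorname{Ind}_{\iota(\Gamma)}^\Gamma(\rho_m\circ\iota^{-1}).
\end{equation}

In this subsection $d=2|S|$. For contractions $z=(z_s)_{s\in S}$, let $z^\flat$ be the $d$-tuple of their real and imaginary parts. For a word $w$ in $S$, let $z(w)$ be the corresponding product. By Fact \ref{gap}(2) applied to $\rho_m\otimes\bar\rho_m$, the tuple $c^m:=(\rho_m(s))_s^\flat$ is an expander. Fix a finite set of defining relators for $\Gamma$ that includes the words $ss^{-1}$, and fix a word representing each $\iota(s)$.

A \textbf{certificate} for a frame $e$ consists of contractions $z_s$, $t$, $q$, $p_1,\dots,p_7$ and a positive contraction $h$ in $A$. Given $\delta>0$, its \textbf{defect} $\df_\delta$ is the maximum of the following quantities:
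\begin{itemize}
\item[(E1)] $\|z_{s^{-1}}-z_s^*\|$, $\|[h,z_s]\|$, and $\|(z(w)-1)h\|$ for the relators $w$;
\item[(E2)] $\|[h,t]\|$, $\|z(\iota(s))t-tz_s\|$, $\|t^*t+q^*q-h^2\|$, $\|(1-e_0)q\|$, $\|e_iq-qz_i^\flat\|$;
\item[(E3)] $\|z_sp_l-\sum_{l'}\rho_1(s)_{l'l}p_{l'}\|$ and $1-\|p_1\|$;
\item[(E4)] $\sup_y\big(\Psi_{d,\delta}(z^\flat,y)-\Psi_{d,\delta}(hz^\flat h,y)\big)-2\delta$, over self-adjoint $d$-tuples $y$.
\end{itemize}

\begin{lemma}\label{certificate}
There is an absolute constant $\delta_0>0$ such that, if $A$ is exact and $e$ has a certificate with $\df_\delta\le\delta\le\delta_0$, then $\mu(D_e)=O(\delta^{1/6})$.
\end{lemma}

\begin{proof}
On the Hilbert--Schmidt operators $T:\C^{N_m}\to H$, let $h$ act by left multiplication, and put
\[
u_sT=z_sT\rho_m(s)^*,\qquad\Delta_m=1-|S|^{-1}\re\sum_su_s,\qquad\sigma_m=\min\spec\Delta_m\in[0,2].
\]
Then $(1-\Delta_m)T=|S|^{-1}\sum_iz_i^\flat Tc_i^m$. In (E4), take $y=\psi(c^m)$ for a local copy $\psi$. Proposition \ref{sandwich} gives
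\begin{equation}\label{eq:cut}
\|(h(1-\Delta_m)h)_+\|\ge1-\sigma_m-5\delta.
\end{equation}
Call $m$ \emph{present} if $\sigma_m<\kappa/2$. In this proof, $\approx$ means equality up to $O(\delta^{1/6})$ in $\|\cdot\|_2$. We shall use that if $u$ is a contraction and $T$ is a unit vector with $\re\langle uT,T\rangle\ge1-O(\delta^{1/3})$, then $uT\approx T\approx u^*T$.

\emph{Step 1: if $m$ is present, then $\sigma_m=O(\delta^{1/3})$.} By (E1), two fixed words $w,w'$ that are equal in $\Gamma$ satisfy $\|(z(w)-z(w'))h\|=O(\delta)$. The same is true with $u$ in place of $z$. So Fact \ref{gap}(2) gives
\[
h(\Delta_m^2-\kappa\Delta_m)h\ge-O(\delta).
\]
We may assume $\sigma_m>0$. Multiply on both sides by $\Delta_m^{-1}$, and use $\|[h,\Delta_m^{-1}]\|=O(\delta\sigma_m^{-2})$. This yields $h(1-\kappa\Delta_m^{-1})h\ge-O(\delta\sigma_m^{-3})$. Since $1-\kappa/x\le x/\kappa-1$ for $x>0$, we deduce
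\[
h(1-\Delta_m)h\le1-\kappa+O(\delta\sigma_m^{-3}).
\]
Comparing with \eqref{eq:cut} gives $\kappa\le\sigma_m+O(\delta\sigma_m^{-3})$, as required.

\emph{Step 2: $1$ is present, but not every $m$ is.} Choose a unit vector $\xi$ with $\|p_1\xi\|\ge1/2$. By (E3), the operator $\omega_l\mapsto p_l\xi$ shows that $\sigma_1=O(\delta)$.

Since $A$ is exact, the inclusion $A\subseteq B(H)$ is nuclear \cite[Theorem 3.9.1]{BO}. So there is a ucp map $\phi:A\to M_L$ such that $\Lambda^{\op}(\phi(z^\flat),c^m)\ge\Lambda^{\op}(z^\flat,c^m)-\delta$ for all $m$. If $m$ is present, Step 1 then gives $T:\C^{N_m}\to\C^L$ with $\|T\|_2=1$ and $\phi(z_i^\flat)T\approx Tc_i^m$. By Lemma \ref{modulus}, $|T|\approx N_m^{-1/2}1$. As $|T|$ has rank at most $L$, this forces $N_m\le2L$.

\emph{Step 3.} Choose $m$ present with $m+1$ not present. By Step 1 and \eqref{eq:cut}, there is a unit vector $T$ with $\langle(1-\Delta_m)hT,hT\rangle\ge1-O(\delta^{1/3})$. Since $(1-h)^2\le1-h^2$, we have $hT\approx T$. Also $z_i^\flat T\approx Tc_i^m$. By (E2), one of $\|tT\|_2$ and $\|qT\|_2$ is at least $1/2$.

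Suppose that $T_1=tT$ has norm at least $1/2$. By (E2), $hT_1\approx T_1$ and $z(\iota(s))T_1\approx T_1\rho_m(s)$. Fix words $g_1=\emptyset,g_2,\dots,g_8$ representing the left cosets of $\iota(\Gamma)$, and words $w_{s,l}$ with $sg_l=g_{s\cdot l}\,\iota(w_{s,l})$ in $\Gamma$. Then
\[
z_s\,z(g_l)T_1\approx z(g_{s\cdot l})T_1\,\rho_m(w_{s,l}).
\]
So the row $(z(g_l)T_1)_{l\le8}$, which has norm at least $1/2$, approximately intertwines the induced representation with $z$. By \eqref{eq:ind}, $m+1$ is present, a contradiction.

Therefore $W=qT$ has norm at least $1/2$. By (E2), $(1-e_0)W\approx0$ and $e_iW\approx Wc_i^m$. Lemma \ref{modulus} now gives $D_e|W^*|\approx0$.
\end{proof}

\begin{prop}\label{exact}
$\Lambda^{\op}$ is effectively definable over the exact algebras $A$.
\end{prop}

\begin{proof}
Fix $n$ and $\epsilon$, and take $R$ from Lemma \ref{spread}. We shall choose a constant $C$, and then $\delta$. Our variables are a frame $e$ with a certificate, a scalar $\lambda\in[0,n]$, and elements $w,w'$ with $\|w\|\le4R$ and $\|w'\|\le1$. Put $a_0=-\lambda1$, $b_0=1$, $x_j=w^*a_jw$, $y_j=w'b_jw'^*$, and
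\[
\nu(x,y,e):=\sup_{\|T\|_2\le1}\Big(\epsilon\|T\|_2^2-\sum_{j=0}^n\Tr(T^*x_jTy_j)-C\|D_eT\|_2^2\Big).
\]
This has the form \eqref{eq:form}. So Proposition \ref{sandwich} gives a formula $\tilde\nu\ge\nu-\epsilon/8$, with $\tilde\nu\le\nu+\epsilon/8$ whenever $x,y,e$ lie in a common nuclear subalgebra. Taking the supremum over all the variables, let
\[
\Theta(a,b):=\sup\Big(\lambda-\frac n\delta\df_\delta-\frac{4n}\epsilon(\tilde\nu-\epsilon/2)_+\Big)_+.
\]
We claim that $\Lambda^{\op}-3\epsilon\le\Theta\le\Lambda^{\op}$.

If a term in the supremum is positive, then $\df_\delta\le\delta$ and $\nu\le7\epsilon/8$. By Lemma \ref{certificate}, a suitable computable choice of $\delta$ guarantees a unit vector $T$ with $C\|D_eT\|_2^2<\epsilon/8$. Then $T'=wTw'$ satisfies $\sum_{j=1}^n\Tr(T'^*a_jT'b_j)>\lambda\|T'\|_2^2$. So $\lambda\le\Lambda^{\op}(a,b)$, which proves the upper bound.

For the lower bound, we may assume $\lambda:=\Lambda^{\op}(a,b)-3\epsilon>0$. Take $X$ and $N$ from Lemma \ref{spread}, and choose $m$ with $N\le N_m\le8N$. Rescale $X$ so that $\|X\|_2^2=N_m$; then $\|X\|\le3R$. Let $U:\C^{N_m}\to H$ be an isometry whose range contains that of $X^*$. By Kadison transitivity there is $w_0\in A$ with $\|w_0\|\le4R$ and $w_0U=XU$. The matrices $\hat x_j=U^*w_0^*a_jw_0U$ and $\hat y_j=U^*b_jU$ satisfy $\sum_{j=0}^n\tau(\hat x_j\hat y_j)\ge2\epsilon$.

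Extend $U$ to an isometry on $\bigoplus_{l\le m}\ell^2(O_l)$, and let $P$ be the projection onto the last summand. Apply Lemma \ref{copy} to this isometry and the elements $w_0^*a_jw_0$ and $b_j$. From the resulting $V$ and $k$, form the two local copies
\[
\psi(x)=V(x\otimes\min(2k,1))V^*,\qquad\psi'(x)=V(x\otimes(2k-1)_+)V^*.
\]
They satisfy $\psi(x)\psi'(y)=\psi'(xy)=\psi'(x)\psi(y)$. Let $e$ be the standard frame $(\psi(P),\psi(c^m))$, and put
\[
z_s=\psi\Big(\bigoplus_{l\le m}\rho_l(s)\Big),\quad h=\psi'(1),\quad t=\psi'\Big(\sum_{l<m}t_l\Big),\quad q=\psi'(P),\quad p_l=\psi'(E_{l1}),
\]
where the $E_{l1}$ are taken in the first block. All quantities in (E1)--(E3) vanish. The tuples $z^\flat$ and $hz^\flat h$ are images of the same matrix tuple under local copies, so (E4) is at most $0$. Thus $\df_\delta=0$.

By Lemma \ref{rigid}, for unit vectors $T$,
\[
\sum_{j=0}^n\Tr(T^*\psi(\hat x_j)T\psi(\hat y_j))\ge2\epsilon-O(nR^2)\|D_eT\|_2.
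\]
So $\nu(\psi(\hat x),\psi(\hat y),e)=0$ if $C$ is a large enough absolute multiple of $n^2R^4/\epsilon$. Then $\tilde\nu\le\epsilon/8$ at this point. Finally, take $w'=\psi(P)^{1/2}$ and $w=w_0w'$. By making the tolerance in Lemma \ref{copy} small, we bring $(x,y)$ as close to $(\psi(\hat x),\psi(\hat y))$ as we wish. Since $\tilde\nu$ is uniformly continuous, we can arrange $\tilde\nu(x,y,e)\le\epsilon/2$. Hence $\Theta(a,b)\ge\lambda$.
\end{proof}

\subsection{The minimal tensor norm}

Suppose now that $\Lambda^{\op}$ is effectively definable over some class of algebras $A$ as above. We show that $\Lambda$ is too. Since $\Lambda(c,b)=\Lambda^{\op}(\bar c,b)$, the task is to recognize the complex conjugate of a matrix tuple $c$.

Consider maps $L:S_2\to S_2^m$ whose components are finite sums of maps $T\mapsto xTy$, with $x,y$ being $*$-polynomials in some variables. For two such maps, let $\beta(L,L')$ be the least $\beta\ge0$ such that
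\[
\|LT\|_2^2\le\|L'T\|_2^2+\beta^2\|T\|_2^2\qquad(T\in S_2).
\]
By \eqref{eq:form}, $\beta(L,L')$ is effectively definable. So is $\mu(L)$, because $\mu(L)^2=C^2-\beta(C\,\mathrm{id},L)^2$ for $C\ge\|L\|$.

Fix $n$ and put $d=n+r$. Our variables are frames $e,f,z$ of length $d$, contractions $z',z''$, and a self-adjoint $d$-tuple $v$. With constants $C_1,C_2,C_3$ to be chosen, put
\begin{align*}
\mem(g)&:=\beta\big(T\mapsto[g,T],\ C_2D_f\big),\\
\gr(g,y)&:=\mem(g)+\mem(y)+\mu\big(T\mapsto(D_{f,z}T,\ gT-Tz',\ yT-Tz'')\big),\\
\dom(x,y)&:=\beta\big(T\mapsto xT,\ T\mapsto(2yT,\ C_3D_fT)\big).
\end{align*}
Informally, $\mem(g)$ is small when $g$ belongs to the matrix algebra determined by $f$. Then $\gr$ describes the graph of a map on this algebra, and $\dom$ compares $2$-norms in it.

Let $\err$ be the maximum of the following quantities, where all quantifiers range over contractions:
\begin{itemize}
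\item[(a)] $\mu(D_f)$ and $\beta(D_e,C_1D_f)$;
\item[(b)] $\sup_g\inf_y\big(\gr(g,y)-2\mem(g)\big)$;
\item[(c)] $\sup_{g,y}\big(\dom(g,y)-C_3\gr(g,y)\big)$;
\item[(d)] for each pair $(s,s')$ among $(1,1)$, $(\ii,-\ii)$, $(e_1,v_1),\dots,(e_d,v_d)$,
\[
\sup_{g_l,y_l}\Big(\dom(s'y_1+y_2-2y_3,\ sg_1+g_2-2g_3)-C_3\sum_{l=1}^3\gr(g_l,y_l)\Big).
\]
\end{itemize}
By Lemma \ref{rigid}, there is $C_0=O(1)$ with $\|[\psi(x),T]\|_2\le C_0\|D_{\psi[c]}T\|_2$ for all standard frames $\psi[c]$ and contractions $x$. We choose $C_1\ge1$ in Step 1 of the next proof, set $C_2=C_0C_1$, and choose $C_3$ in Step 4. All three are $O(1)$.

\begin{lemma}\label{complete}
For every frame $e$ and every $\gamma>\mu(D_e)^{1/2}$, there are an isometry $U:\C^N\to H$, a local copy $\psi$ of $M_N$, and $f,z,z',z''$ such that $\err=O(\gamma)$ when $v_i=\psi(\overline{U^*e_iU})$.
\end{lemma}

\begin{proof}
By Lemma \ref{projection}, there is a projection $p=UU^*$ of rank $N$ with $\|D_ep\|_2=O(\gamma)\sqrt N$. Put $\tilde e_i=U^*e_iU$. Let $\psi$ be given by Lemma \ref{copy} for $U$ and the elements $e_i$, $e_i^2$, $(1-e_0)^2$, with tolerance $\gamma^2$. Let $c\in M_N^d$ be any expander, and put $f=\psi[c]$.

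Let $\mathcal X$ be a finite $\gamma$-net in the unit ball of $M_N$, and take any local copy $\psi_1$ of $M_N\otimes M_{|\mathcal X|}$. Then $\psi'(x)=\psi_1(x\otimes1)$ is a local copy of $M_N$, with $K'=\C^{\mathcal X}\otimes K_1$. Put
\[
z=\psi'[c],\qquad z'=\psi_1\Big(\sum_{x\in\mathcal X}x\otimes E_{xx}\Big),\qquad z''=\psi_1\Big(\sum_{x\in\mathcal X}\bar x\otimes E_{xx}\Big).
\]
For $g\in A$, write $\hat g=V_0^*gV_0$.

\emph{Step 1: item \textup{(a)}.} We have $\mu(D_f)=0$. For $i\geq1$, the operator $V^*(e_i-\pi(\tilde e_i))^2V$ is within $3\gamma^2$ of $U^*e_i(1-p)e_iU\otimes1$, and $\tau(U^*e_i(1-p)e_iU)=O(\gamma^2)$. So for $T^\circ=V(1\otimes Y)V^*$,
\begin{equation}\label{eq:e}
\|(e_i-\pi(\tilde e_i))T^\circ\|_2=O(\gamma)\|T^\circ\|_2.
\end{equation}
Similarly $\|(1-e_0)T^\circ\|_2=O(\gamma)\|T^\circ\|_2$. Taking adjoints gives the same bounds for multiplication on the right. By Lemma \ref{rigid}, $\|D_eT\|_2=O(\|D_fT\|_2+\gamma\|T\|_2)$ for all $T\in S_2$. Thus $\beta(D_e,C_1D_f)=O(\gamma)$ for a suitable $C_1$.

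\emph{Step 2: the meaning of $\mem$.} Let $g$ be a contraction and $\eta\in K$. The operator $X=V_\eta V_0^*$ satisfies $\|D_fX\|_2=O(\|(1-f_0)V_\eta\|_2)$ and $[g,X]V_0=(g-\pi(\hat g))V_\eta$. Hence
\begin{equation}\label{eq:mem0}
\|(g-\pi(\hat g))V_\eta\|_2^2\le\mem(g)^2\|V_\eta\|_2^2+O(\|(1-f_0)V_\eta\|_2^2).
\end{equation}
Let $D$ be $D_f$ or $D_{f,z}$, let $T$ be a unit vector, and take $T^\circ$ and $Y$ as in Lemma \ref{rigid}. Sum \eqref{eq:mem0} over the images $\eta$ under $Y$ of an orthonormal basis. Together with that lemma, this gives
\begin{equation}\label{eq:mem}
\|gT-\pi(\hat g)T^\circ\|_2=O(\mem(g)+\|DT\|_2).
\end{equation}

\emph{Step 3: the meaning of $\gr$, and item \textup{(b)}.} Let $\delta>\gr(g,y)$, and take a unit vector $T$ that nearly attains the infimum in $\gr(g,y)$. Write $T^\circ=V(1\otimes Y)V'^*$, and put $w_x=N\|Y(E_{xx}\otimes1)\|_2^2$ for $x\in\mathcal X$. Then $\sum_xw_x=\|T^\circ\|_2^2\ge1-O(\delta)$. The operator $Tz'$ is within $O(\delta)$ of $V(\sum_xx\otimes Y(E_{xx}\otimes1))V'^*$, and similarly for $Tz''$. By \eqref{eq:mem},
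\[
\sum_xw_x\|\hat g-x\|_\tau^2=O(\delta^2),\qquad\sum_xw_x\|\hat y-\bar x\|_\tau^2=O(\delta^2).
\]
Conjugation is isometric and $\hat g,\hat y$ are contractions, so
\begin{equation}\label{eq:graph}
\|\hat y-\overline{\hat g}\|_\tau=O(\gr(g,y)).
\end{equation}

Conversely, given $g$, put $y=\psi(\overline{\hat g})$. Then $\mem(y)=0$, since $C_2\ge C_0$. Choose $x\in\mathcal X$ within $\gamma$ of $\hat g$. Let $T=N^{-1/2}V_0V_\eta'^*$, where $\eta$ is the tensor product of $\omega_x$ with the fixed unit vector of $\psi_1$. Then $D_{f,z}T=0$ and $\|yT-Tz''\|_2\le\gamma$. By \eqref{eq:mem0} for $\eta_0$, also $\|gT-Tz'\|_2\le\mem(g)+\gamma$. So (b) is at most $2\gamma$.

\emph{Step 4: items \textup{(c)} and \textup{(d)}.} Fix $g_l,y_l$ and a unit vector $T$, and form $T^\circ$ with respect to $D_f$. Write $\approx$ for equality up to $O(\|D_fT\|_2+\gamma+\sum_l\gr(g_l,y_l))$. By \eqref{eq:mem} and \eqref{eq:graph}, $g_lT\approx\pi(\hat g_l)T^\circ$ and $y_lT\approx\pi(\overline{\hat g_l})T^\circ$. By \eqref{eq:e},
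\[
e_ig_1T\approx e_iT^\circ\pi(\hat g_1)\approx\pi(\tilde e_i\hat g_1)T^\circ.
\]
Likewise, by Lemma \ref{rigid}, $v_iy_1T\approx\pi(\overline{\tilde e_i\hat g_1})T^\circ$. So for each pair $(s,s')$ there is a matrix $x$ with
\[
(sg_1+g_2-2g_3)T\approx\pi(x)T^\circ,\qquad(s'y_1+y_2-2y_3)T\approx\pi(\bar x)T^\circ.
\]
The two right sides have equal norms. For the same reason $\|g_1T\|_2\approx\|y_1T\|_2$, with an error involving only the first pair $(g_1,y_1)$. None of the implied constants involves $C_3$. Squaring these estimates shows that (c) and (d) are at most $O(\gamma)$ once $C_3$ is large enough.
\end{proof}

\begin{lemma}\label{sound}
There is $\gamma_0>0$, computable from $d$, with the following property. Let $e=\psi[c]$ be a standard frame with $c\in M_N^d$, and let $f,z,z',z'',v$ be arbitrary with $\err<\gamma\le\gamma_0$. Then there is $W:\C^N\to H$ with $\|W\|_2=1$ and $\|v_iW-W\bar c_i\|_2=O(\sqrt\gamma)$ for all $i$.
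\end{lemma}

\begin{proof}
By (a), there is a unit vector $T$ with $\|D_fT\|_2<\gamma$ and $\|D_eT\|_2=O(\gamma)$. Since $C_2=C_0C_1$, (a) also gives $\mem(\psi(x))\le C_0\gamma$ for every contraction $x\in M_N$. By (b), choose a contraction $y_x$ with $\gr(\psi(x),y_x)=O(\gamma)$. Put $\theta(x)=y_xT$, an element of the unit ball of $S_2$.

Note that $e_i\psi(x)=\psi(c_ix)e_0$. So (c), (d) and Lemma \ref{rigid} give, for contractions $x,x_1,x_2,x_3\in M_N$,
\begin{align}
\|x\|_\tau&\le2\|\theta(x)\|_2+O(\gamma),\label{eq:nondeg}\\
\|s'\theta(x_1)+\theta(x_2)-2\theta(x_3)\|_2&\le2\|sx_1+x_2-2x_3\|_\tau+O(\gamma),\label{eq:lin}
\end{align}
where $(s,s')$ now ranges over $(1,1)$, $(\ii,-\ii)$ and the $(c_i,v_i)$. In particular, $\|\theta(0)\|_2=O(\gamma)$. These estimates survive if we precompose $\theta$ with a finite-valued Borel self-map of the ball that moves points by at most $\gamma$. So we may assume that $\theta$ is Borel with finite range. Extend it by zero to all of $M_N$.

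Let $G,G'$ be independent random matrices with independent centered complex Gaussian entries of variance $\gamma/N$. Then $\E\|G\|_\tau^2=\gamma$, and $\E\|G\|^4=O(\gamma^2)$ uniformly in $N$ (see \cite{DS}). Hence $\|G\|>1$ has probability $O(\gamma^2)$. Write $X\approx Y$ if $\E\|X-Y\|_2^2=O(\gamma^2)$. By \eqref{eq:lin},
\[
\theta(G)\approx2\theta(G/2),\qquad s'\theta(G)\approx2\theta(sG/2)\approx\theta(sG).
\]
Moreover, whenever $G_+$ and $G_-$ each have the law of $G$,
\begin{equation}\label{eq:mid}
\theta(G_+)+\theta(G_-)\approx2\theta\big((G_++G_-)/2\big).
\end{equation}

Apply \eqref{eq:mid} to $G_\pm=(G\pm\sqrt3G')/2$, and condition on $G$. We get $2(\mathcal P\theta)(G)\approx\theta(G)$, where $\mathcal P$ is the Ornstein--Uhlenbeck operator that multiplies the Hermite component of degree $m$ by $2^{-m}$. For $m\ne1$ we have $|2^{1-m}-1|\ge1/2$. Therefore $\theta(G)\approx L(G)$, where the real-linear map $L:M_N\to S_2$ is the component of degree one.

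Next apply \eqref{eq:mid} to $G_\pm=sG\pm(1-ss^*)^{1/2}G'$. For any real-linear $L$ with $\theta(G)\approx L(G)$, it gives $\theta(sG)\approx L(sG)$, and thus
\[
L(sG)\approx s'L(G).
\]
The pair $(\ii,-\ii)$ shows that $L(G)\approx(L(G)+\ii L(\ii G))/2$. So we may assume that $L$ is conjugate-linear. Write $L(x)=\sum_lW_l\bar x\omega_l$, with linear maps $W_l:\C^N\to S_2$. By \eqref{eq:nondeg}, $\E\|L(G)\|_2^2\ge\gamma/16$ if $\gamma_0$ is small. Computing the expectations,
\[
\frac\gamma N\sum_l\|W_l\|_2^2\ge\frac\gamma{16},\qquad\frac\gamma N\sum_l\sum_i\|W_l\bar c_i-v_iW_l\|_2^2=O(\gamma^2).
\]
As a left $A$-module, $S_2$ is a direct sum of copies of $H$. So some component of some $W_l$, once normalized, is as required.
\end{proof}

\begin{prop}\label{conjugate}
If $\Lambda^{\op}$ is effectively definable over a class of infinite-dimensional primitive \cstar-algebras, then so is $\Lambda$.
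\end{prop}

\begin{proof}
Fix $n$ and $\epsilon$, and take $R$ from Lemma \ref{spread}. Write $v_{\le n}=(v_1,\dots,v_n)$. With constants $K_1,K_2$ to be chosen, put
\begin{align*}
I(e,b)&:=\inf_{f,z,z',z'',v}\big(\Lambda^{\op}(v_{\le n},b)+K_1\err^{1/2}\big),\\
\Phi(a,b)&:=\sup_{e,\ \|w\|\le1}\Big(I(e,b)-K_2\,\mu(D_e)^{1/4}-\sum_{j=1}^n\|e_j-w^*a_jw\|\Big).
\end{align*}
These predicates are effectively definable. We show that $\Lambda-\epsilon\le\Phi\le\Lambda$.

Taking $e=(1,0,\dots,0)$ and $w=0$ gives $\Phi\ge0$. So for the lower bound we may assume $\Lambda(a,b)>\epsilon$. Take $U_1,U_2,\xi$ from Lemma \ref{spread}, and extend $(U_1^*a_jU_1)_{j\le n}$ to an expander $c$ of length $d$. Let $\psi$ be given by Lemma \ref{copy} for $U_1$ and $a$. Put $e=\psi[c]$ and $w=\psi(1)^{1/2}$. Then $\mu(D_e)=0$, and $\|e_j-w^*a_jw\|$ is as small as we wish. It remains to show that $I(e,b)\ge\Lambda(a,b)-\epsilon$.

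Terms with $\err\ge\gamma_0$ are at least $n$, provided that $K_1\ge n\gamma_0^{-1/2}$. For any other term, let $\err<\gamma\le\gamma_0$, and take $W$ from Lemma \ref{sound}. By Lemma \ref{modulus}, $\|W^*W-N^{-1}1\|_1=O(\sqrt\gamma)$. So $T=W\xi U_2^*$ satisfies $\|T\|_2^2=1+O(R^2\sqrt\gamma)$ and
\[
\sum_{j=1}^n\Tr(T^*v_jTb_j)=\sum_{j=1}^n\tau(\xi\bar c_j\xi\,U_2^*b_jU_2)+O(R^2\sqrt\gamma).
\]
Letting $\gamma$ decrease to $\err$, we obtain $\Lambda^{\op}(v_{\le n},b)\ge\Lambda(a,b)-\epsilon-O(R^2)\err^{1/2}$. A computable choice of $K_1$ absorbs the last term.

For the upper bound, fix $e$ and $w$. The tuple $v$ in Lemma \ref{complete} satisfies
\[
\Lambda^{\op}(v_{\le n},b)=\Lambda\big((U^*e_jU)_{1\le j\le n},b\big)\le\Lambda(a,b)+\sum_{j=1}^n\|e_j-w^*a_jw\|.
\]
Letting $\gamma$ decrease to $\mu(D_e)^{1/2}$ in that lemma, we see that $I(e,b)$ exceeds the right side by at most $K_1\,O(\mu(D_e)^{1/4})$. A computable choice of $K_2$ absorbs this.
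\end{proof}

\begin{proof}[Proof of Theorem C]
By Propositions \ref{sandwich} and \ref{exact}, $\Lambda^{\op}$ is effectively definable over the primitive members of $\mathcal K$. By Proposition \ref{conjugate} and \eqref{eq:square}, so is $P^{\min}$.

Now let $A\in\mathcal K$ be arbitrary, and let $B$ be a separable elementary subalgebra containing the given tuples. Primeness is equivalent to the first-order condition that $\sup_{\|z\|\le1}\|xzy\|=\|x\|\|y\|$ for all $x,y$ \cite{Ma}. So $B$ is prime, and being separable it is primitive. It is infinite-dimensional, and it inherits exactness or the WEP from $A$. Both $P^{\min}$ and our formulae take the same values in $B$ as in $A$.
\end{proof}

Theorem C also defines the maximal norm in infinite-dimensional prime nuclear algebras, where the two norms agree. Our methods do not decide the following.

\begin{question}
Is the maximal tensor norm definable in $B(\ell^2)$, or in $C_r^*(\mathbb F_2)$?
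\end{question}

\begin{thebibliography}{99}

\bibitem{AAP} C. Akemann, J. Anderson and G. Pedersen, \emph{Excising states of \cstar-algebras}, Canad. J. Math. 38 (1986).

\bibitem{AT} V. Alekseev and A. Thom, \emph{The metric theory of tracial matrix algebras does not converge}, arXiv:2611.22822.

\bibitem{AY} H. Araki and S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. 81 (1981).

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BO} N. Brown and N. Ozawa, \emph{\cstar-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

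\bibitem{CH} M. Coudron and A. Harrow, \emph{Universality of EPR pairs in entanglement-assisted communication complexity, and the communication cost of state conversion}, arXiv:1902.07699.

\bibitem{DS} K. Davidson and S. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in Handbook of the geometry of Banach spaces, vol. I, North-Holland, 2001.

\bibitem{FHL} I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis, A. Vignati and W. Winter, \emph{Model theory of \cstar-algebras}, Mem. Amer. Math. Soc. 271 (2021).

\bibitem{GS} I. Goldbring and T. Sinclair, \emph{On definability of \cstar-tensor norms}, arXiv:2509.15086.

\bibitem{Haa} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. 37 (1975).

\bibitem{Ha} M. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A 76 (2007).

\bibitem{JP} M. Junge and G. Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. 5 (1995).

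\bibitem{KM} S. Khot and D. Moshkovitz, \emph{NP-hardness of approximately solving linear equations over reals}, ECCC report TR10-112 (2010).

\bibitem{Lo} T. Loring, \emph{Lifting solutions to perturbing problems in \cstar-algebras}, Amer. Math. Soc., 1997.

\bibitem{Ma} M. Mathieu, \emph{Elementary operators on prime \cstar-algebras, I}, Math. Ann. 284 (1989).

\bibitem{OAI} OpenAI, \emph{An explicit obstruction to nuclear norm-ultrapower embeddings}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Oz} N. Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property (T)}, J. Inst. Math. Jussieu 15 (2016).

\bibitem{Pi} G. Pisier, \emph{Quantum expanders and geometry of operator spaces}, J. Eur. Math. Soc. 16 (2014).

\bibitem{Wa} S. Wassermann, \emph{\cstar-algebras associated with groups with Kazhdan's property T}, Ann. of Math. 134 (1991).

\end{thebibliography}

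\end{document}
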